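\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{nota}{Notations}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\U}{\mathcal U}
\newcommand{\IU}{\mathcal{IU}^{red}}
\newcommand{\T}{\mathrm T}
\newcommand{\Tb}{\overline{\mathrm T}}
\newcommand{\Hb}{\overline H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm M}
\newcommand{\proj}{\text{-proj}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ind}{Ind}

\title[Lannes' $\T$ and pairs of idempotents]{Lannes' $\T$ functor on reduced injectives and pairs of idempotents}
\author{Claude}
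\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It has been known since the 1980's that the reduced injective unstable modules over the Steenrod algebra are cut out of the cohomology of elementary abelian $p$-groups by idempotents in the algebras of matrix monoids. Franjou, Hai and Schwartz discovered that the reduced Lannes functor sends such a module $E$ to a tensor product $H^*\Z/p\otimes\delta(E)$. We give a short proof, the same at every prime: the two sides are the images of two idempotents whose difference is nilpotent in each degree. We also make precise in which sense $\delta(E)$ is unique, and we recover its description by Harish-Chandra restriction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Fix a prime $p$, and write $\U$ for the category of unstable modules over the mod $p$ Steenrod algebra; our general reference is \cite{Sch94}. The monoid $\M_n$ of endomorphisms of $V_n=(\Fp)^n$ acts on the right of the unstable module $H^*V_n$, by $x\varphi=\varphi^*(x)$. An unstable module is \emph{reduced} when none of its non-zero submodules is a suspension. The reduced injectives are described by two classical results.

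\begin{thm}\label{classical}\leavevmode
\begin{enumerate}
\item \cite{LS89} The reduced injectives of $\U$ are exactly the direct sums of indecomposable summands of the modules $H^*V_n$, $n\geq0$. The multiplicity of each indecomposable in such a sum does not depend on the decomposition.
\item \cite{AGM85} Every endomorphism of $H^*V_n$ in $\U$ is the action of a unique element of $\Fp[\M_n]$. In particular, every direct summand of $H^*V_n$ has the form $(H^*V_n)e$, for an idempotent $e$ in $\Fp[\M_n]$.
\end{enumerate}
\end{thm}

We write $\IU_n$ for the class of direct sums of indecomposable summands of $H^*V_n$. By (1), it is closed under taking direct summands.

\subsection{Main result}
Put $H=H^*\Z/p=\Fp\oplus\Hb$. Lannes' functors $\T$ and $\Tb$ are the left adjoints of $H\otimes-$ and of $\Hb\otimes-$ on $\U$, so that $\T M\cong M\oplus\Tb M$ \cite{Lan92}. The purpose of this note is to give a simple proof of the following theorem of Franjou, Hai and Schwartz \cite[Theorem 1.2]{FHS}.

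\begin{thm}\label{main}
To each reduced injective unstable module $E$ one can assign a reduced injective $\delta(E)$ such that
\[
\Tb E\cong H\otimes\delta(E),
\]
and such that $\delta(E)$ lies in $\IU_{n-1}$ whenever $E$ lies in $\IU_n$, $n\geq1$.

Up to isomorphism, exactly one such assignment preserves direct sums. If $\Tb E$ is of finite type, as happens when $E$ is a finite sum of indecomposables, then $\delta(E)$ is the only unstable module $A$, up to isomorphism, with $\Tb E\cong H\otimes A$.
\end{thm}

Uniqueness is stated in \cite{FHS} without qualification. It has to be read in one of the two senses above, because the factor $H$ cannot always be cancelled from infinite sums (Remark \ref{counter}).

Harris and Shank \cite{HS92} computed $\T$ on the indecomposable summands of $H^*V_n$ in terms of composition factors of tensor products, and Hai \cite{Hai15} obtained the theorem for virtual modules by topological means. For actual modules, the only earlier proof we know is that of \cite{FHS}. It has three steps. A comparison of composition factors replaces $\Tb H^*V_n$ by another representation of $\M_n$. The new object is then given a free $H$-module structure. Finally, the splitting comes from Bourguiba's theorem on injective hulls of unstable $H$-modules \cite{Bou09}, which was published for $p=2$ and has to be adapted to odd primes. None of these steps is needed here. Besides Theorem \ref{classical}, we only use Lannes' computation of $\T H^*V_n$, and all three results are also starting points of \cite{FHS}.

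\subsection{}
Here is the argument, which is carried out in Section \ref{existence}. Let $V=V_n$, $n\geq 1$, and write $V/v$ for the quotient of $V$ by the line through a non-zero vector $v$. By Lannes' computation, $\Tb H^*V$ is a sum of copies of $H^*V$ indexed by the non-zero vectors. It contains the $\M_n$-stable submodule
\[
D=\bigoplus_{v\neq0}H^*(V/v).
\]
The K\"unneth formula identifies $\Tb H^*V$ with $H\otimes D$. This identification need not be equivariant, but the defect lowers the degree in $H$.

\begin{prop}\label{triangular}
There is an isomorphism $\theta\colon H\otimes D\to\Tb H^*V$ in $\U$ such that, for all $h\in H^i$, $x\in D$ and $r\in\Fp[\M_n]$,
\[
\theta(h\otimes x)\,r-\theta(h\otimes xr)\in\theta(H^{<i}\otimes D).
\]
\end{prop}

An idempotent $e$ thus acts on $\Tb H^*V$ in two ways, and the following lemma shows that the two images are isomorphic.

\begin{lem}\label{pair}
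Let $a$ and $b$ be idempotent endomorphisms of an unstable module. If $a-b$ is nilpotent in each degree, then $\Img a\cong\Img b$ in $\U$.
\end{lem}

The outcome is the formula
\begin{equation}\label{formula}
\Tb\big((H^*V)e\big)\cong H\otimes De ,
\end{equation}
from which the existence of $\delta$ is immediate.

Lemma \ref{pair} is a classical fact about pairs of projections; see \cite[I.4.6]{Kato}. The module $D$ is modelled on the module $\bigoplus_{\mu\neq0}H^*(\Ker\mu)$ of \cite{FHS}, with vectors in place of linear forms. This change is what allows us to work inside $\Tb H^*V$ itself. Splitting off the cohomology of a central subgroup by an argument on degrees is a familiar device in group cohomology; compare the proof of Duflot's theorem by Broto and Henn \cite{BH93}.

\subsection{Description of $\delta$}
For $P$ in $\M_n\proj$, respectively in $\GL_n\proj$, put
\[
L_P=\Hom_{\M_n}(P,H^*V_n),\qquad\text{respectively}\qquad M_P=\Hom_{\GL_n}(P,H^*V_n).
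\]
Formula \eqref{formula} also gives the representation-theoretic versions of Theorem \ref{main} found in \cite{FHS}. They are derived in Section \ref{reps} and play no part in the proof of the main result.

\begin{thm}\label{monoid}
For $n\geq1$, there is an additive functor $\delta_n\colon\M_n\proj\to\M_{n-1}\proj$, given by tensoring with an explicit bimodule, such that $\Tb L_P\cong H\otimes L_{\delta_n(P)}$.
\end{thm}

Let $v_0$ be the last basis vector of $V_n$, so that $V_n=V_{n-1}\oplus\Fp v_0$. Let $U$ and $U^-$ be the unipotent radicals of the stabilizers in $\GL_n$ of $V_{n-1}$ and of $\Fp v_0$. The coinvariants $P_U$ and $P_{U^-}$ are the two Harish-Chandra restrictions of $P$ to $\GL_{n-1}\times\GL_1$. We regard them as $\GL_{n-1}$-modules.

\begin{thm}\label{group}
For $n\geq1$ and $P$ in $\GL_n\proj$, the modules $P_U$ and $P_{U^-}$ are isomorphic objects of $\GL_{n-1}\proj$, and $\Tb M_P\cong H\otimes M_{P_U}$.
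\end{thm}

\begin{nota}
Cohomology has coefficients in $\Fp$. We write $H^i$ for the degree $i$ part of $H$, and $H^{<i}$ for the sum of the parts of lower degree. \emph{Finite type} means finite-dimensional in each degree. The group of units of $\M_n$ is $\GL_n$. The categories $\M_n\proj$ and $\GL_n\proj$ consist of the finitely generated projective right modules over $\Fp[\M_n]$ and $\Fp[\GL_n]$.
\end{nota}

\section{Two idempotents, proof of \ref{triangular}, \ref{pair} and of existence in \ref{main}}\label{existence}

\subsection{Lannes' computation}
For $v$ in $V$, define $\sigma_v\colon\Fp\times V\to V$ by $\sigma_v(\lambda,w)=\lambda v+w$. Let $\pi_v\colon\T H^*V\to H^*V$ be the adjoint of $\sigma_v^*\colon H^*V\to H\otimes H^*V$.

\begin{thm}[{\cite{Lan92}, see also \cite[\S3.9]{Sch94}}]
The maps $\pi_v$ define an isomorphism of unstable modules $\T H^*V\cong\bigoplus_{v\in V}H^*V$.
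\end{thm}

The map $\pi_0$ is the projection with kernel $\Tb H^*V$. For $\varphi$ in $\M_n$, the equality $\varphi\sigma_v=\sigma_{\varphi v}(1\times\varphi)$ gives $\pi_v\circ\T(\varphi^*)=\varphi^*\circ\pi_{\varphi v}$. Hence $\Tb H^*V$ is the module of families $x=(x_v)_{v\neq0}$ of elements of $H^*V$, with the action
\begin{equation}\label{action}
(x\varphi)_v=\varphi^*(x_{\varphi v}),\qquad\text{where } x_0=0 .
\end{equation}

For $v\neq0$, we view $H^*(V/v)$ as a subalgebra of $H^*V$, and $D$ as the submodule of families with $x_v\in H^*(V/v)$ for all $v$. If $\varphi v\neq0$, then $\varphi$ induces a map $\varphi_v\colon V/v\to V/\varphi v$, so $\varphi^*$ sends $H^*(V/\varphi v)$ into $H^*(V/v)$. Thus $D$ is stable under $\M_n$.

\subsection{Proof of Proposition \ref{triangular}}
For each $v\neq0$, choose a linear form $\ell_v$ on $V$ with $\ell_v(v)=1$. It gives an isomorphism $V\cong\Fp\times V/v$, and therefore a K\"unneth isomorphism in $\U$:
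\begin{equation}\label{kunneth}
H\otimes H^*(V/v)\xrightarrow{\ \cong\ }H^*V,\qquad h\otimes y\mapsto\ell_v^*(h)\,y .
\end{equation}
Let $\theta$ be the sum of these isomorphisms: $\theta(h\otimes x)_v=\ell_v^*(h)\,x_v$.

By linearity, we may assume that $r$ is an element $\varphi$ of $\M_n$. By \eqref{action}, the $v$-component of $\theta(h\otimes x)\varphi-\theta(h\otimes x\varphi)$ is zero if $\varphi v=0$. Otherwise it is
\[
z\cdot\varphi^*(x_{\varphi v}),\qquad\text{where } z=(\ell_{\varphi v}\circ\varphi)^*(h)-\ell_v^*(h)\in H^iV .
\]
The forms $\ell_{\varphi v}\circ\varphi$ and $\ell_v$ both take the value $1$ at $v$, so $z$ restricts to zero on the line $\Fp v$. Under \eqref{kunneth}, restriction to this line is the projection onto $H\otimes H^0(V/v)$. As $z$ has degree $i$, it lies in $H^{<i}\otimes H^*(V/v)$. So does its product with $\varphi^*(x_{\varphi v})$, which is an element of $H^*(V/v)$. \qed

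\subsection{Proof of Lemma \ref{pair}}
Put $g=a+b-1$. Expanding, we find
\[
ga=ba=bg\qquad\text{and}\qquad g^2=1-(a-b)^2 .
\]
By the second identity, $g$ is bijective in each degree, so it is an automorphism in $\U$. By the first, it carries $\Img a$ onto $\Img b$. \qed

\subsection{Proof of \eqref{formula} and of existence in Theorem \ref{main}}\label{conclusion}
Let $e$ be an idempotent of $\Fp[\M_n]$. Define two idempotent endomorphisms of $\Tb H^*V$ by
\[
a(y)=ye,\qquad b\big(\theta(h\otimes x)\big)=\theta(h\otimes xe).
\]
Since $\Tb$ is additive, $\Img a\cong\Tb((H^*V)e)$. By construction, $\Img b\cong H\otimes De$. By Proposition \ref{triangular}, $a-b$ maps $\theta(H^i\otimes D)$ into $\theta(H^{<i}\otimes D)$, so $(a-b)^{d+1}$ vanishes in degree $d$. Lemma \ref{pair} now gives \eqref{formula}.

The module $De$ is a direct summand of $D$, which is a sum of $p^n-1$ copies of $H^*V_{n-1}$. Hence $De$ lies in $\IU_{n-1}$.

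Now let $E$ be any reduced injective. By Theorem \ref{classical}, $E$ is a direct sum of indecomposables $L_j\cong(H^*V_{n_j})e_j$ with $n_j\geq1$. If $E$ lies in $\IU_n$, we can take $n_j=n$ for all $j$. Formula \eqref{formula} provides $\delta(L_j)$ in $\IU_{n_j-1}$ with $\Tb L_j\cong H\otimes\delta(L_j)$. Both $\Tb$ and $H\otimes-$ preserve direct sums, so
\begin{equation}\label{sum}
\delta(E)=\bigoplus_j\delta(L_j)
\end{equation}
has the required properties. \qed

\section{Proof of uniqueness in Theorem \ref{main}}

\begin{lem}\label{cancel}
Let $A$ be an unstable module such that $H\otimes A$ is a reduced injective of finite type. Then $H\otimes A$ determines $A$ up to isomorphism.
\end{lem}

\begin{proof}
Since $H\otimes A=A\oplus(\Hb\otimes A)$, the module $A$ is itself a reduced injective. For an indecomposable reduced injective $L$, let $[A:L]$ be its multiplicity in $A$, and let $c(L)$ be the lowest degree in which $L$ is non-zero. If $L'$ is another such indecomposable, then $\Hb\otimes L'$ is a summand of some $H^*V_m$, and it vanishes in degrees $\leq c(L')$. Therefore
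\[
[H\otimes A:L]=[A:L]+\sum_{c(L')<c(L)}[A:L']\,[\Hb\otimes L':L].
\]
The left-hand side is finite, so this determines $[A:L]$ by induction on $c(L)$.
\end{proof}

The lemma proves the last assertion of Theorem \ref{main}. It applies to every indecomposable reduced injective $L$, because $\Tb L$ is a summand of a finite sum of copies of some $H^*V_n$. So $\delta(L)$ does not depend on the choices made in \S\ref{conclusion}. By Theorem \ref{classical}(1), formula \eqref{sum} is then well defined up to isomorphism and preserves direct sums. Any other assignment with these properties agrees with $\delta$ on indecomposables, hence everywhere. This completes the proof of Theorem \ref{main}. \qed

\begin{rmq}\label{counter}
Finiteness cannot be dropped from the last assertion of the theorem. Write $M^{(\infty)}$ for a countably infinite direct sum of copies of $M$, and consider the reduced injectives
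\[
E=(H^{\otimes3})^{(\infty)},\qquad A=(H^{\otimes2})^{(\infty)},\qquad A'=(\Fp\oplus\Hb^{\otimes2})^{(\infty)} .
\]
The modules $\Tb E$, $H\otimes A$ and $H\otimes A'$ are all isomorphic to
$(\Fp\oplus\Hb\oplus\Hb^{\otimes2}\oplus\Hb^{\otimes3})^{(\infty)}$.
But $A'$ vanishes in degree one and $A$ does not.
\end{rmq}

\section{The functor $\delta$ on projective representations}\label{reps}

Let $\Lambda$ be $\Fp[\M_n]$ or its subalgebra $\Fp[\GL_n]$. A finitely generated projective $\Lambda$-module $P$ is a finite sum of modules $e\Lambda$ with $e$ idempotent, and $\Hom_\Lambda(e\Lambda,Y)=Ye$. So \eqref{formula} yields
\begin{equation}\label{hom}
\Tb\Hom_\Lambda(P,H^*V)\cong H\otimes\Hom_\Lambda(P,D),
\end{equation}
and it only remains to identify the last factor.

\subsection{Proof of Theorem \ref{monoid}}
Let $B$ be the vector space with basis the pairs $(v,f)$, where $v\in V$ is non-zero and $f\colon V_{n-1}\to V/v$ is linear. For $\varphi$ in $\M_n$ and $\psi$ in $\M_{n-1}$, put
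\[
\varphi\,(v,f)\,\psi=(\varphi v,\varphi_vf\psi),
\]
to be read as zero when $\varphi v=0$. This makes $B$ a bimodule. It is free over $\Fp[\M_{n-1}]$: a basis is obtained by choosing one isomorphism $f$ for each $v$. Hence $\delta_n(P)=P\otimes_{\Fp[\M_n]}B$ lies in $\M_{n-1}\proj$.

Send $x\in D$ to the map $(v,f)\mapsto f^*(x_v)$. This defines a morphism of unstable modules $D\to\Hom_{\M_{n-1}}(B,H^*V_{n-1})$. It is $\M_n$-equivariant by \eqref{action}, and evaluation on the basis above shows that it is bijective. By adjunction, $\Hom_{\M_n}(P,D)\cong L_{\delta_n(P)}$, and \eqref{hom} concludes. \qed

\subsection{Proof of Theorem \ref{group}}
The group $\GL_n$ permutes the summands of $D$ transitively. The stabilizer of the summand $H^*(V/v_0)\cong H^*V_{n-1}$ is $S=\GL_{n-1}U^-$, and $U^-$ acts trivially on this summand. Frobenius reciprocity gives
\[
\Hom_{\GL_n}(P,D)\cong\Hom_S(P,H^*V_{n-1})\cong\Hom_{\GL_{n-1}}(P_{U^-},H^*V_{n-1}).
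\]
By \eqref{hom}, it is now enough to show that $P_U$ and $P_{U^-}$ are projective and isomorphic.

Let $N$ be $U$ or $U^-$. Restriction to $\GL_{n-1}N$ followed by $N$-coinvariants sends free modules to free modules, so $P_N$ is projective. Let $s\in\GL_{n-1}$ have order prime to $p$, and let $C$ be the group it generates. The $CN$-modules $P$ and $\Ind_C^{CN}P_N$ are projective and have the same $N$-coinvariants. The normal $p$-subgroup $N$ acts trivially on simple $CN$-modules, so these two projectives have the same head, and are isomorphic. The induced module is a sum of copies of $P_N$ indexed by $N$, which $s$ permutes by conjugation. Taking Brauer characters, we get
\[
\chi_P(s)=|C_N(s)|\;\chi_{P_N}(s),
\]
where $C_N(s)$ is the centralizer of $s$ in $N$. As $\GL_{n-1}$-modules, $U$ is $V_{n-1}$ and $U^-$ is its dual. In both cases, $|C_N(s)|$ is the number of fixed vectors of $s$ in $V_{n-1}$. Thus the projectives $P_U$ and $P_{U^-}$ have the same Brauer character, and they are isomorphic by \cite[\S16.1 and \S18.2]{Serre}. \qed

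\begin{thebibliography}{AGM85}

\bibitem[AGM85]{AGM85} J.~F. Adams, J.~H. Gunawardena and H.~Miller, \emph{The Segal conjecture for elementary abelian $p$-groups}, Topology \textbf{24} (1985), 435--460.

\bibitem[Bou09]{Bou09} D.~Bourguiba, \emph{On the classification of unstable $H^*V$-$A$-modules}, J. Homotopy Relat. Struct. \textbf{4} (2009).

\bibitem[BH93]{BH93} C.~Broto and H.-W. Henn, \emph{Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces}, Quart. J. Math. \textbf{44} (1993), 155--163.

\bibitem[FHS16]{FHS} V.~Franjou, Nguyen D.~H. Hai and L.~Schwartz, \emph{Lannes' $\T$ functor on injective unstable modules and Harish-Chandra restriction}, arXiv:1606.02905 (2016).

\bibitem[Hai15]{Hai15} Nguyen D.~H. Hai, \emph{On a conjecture of Lionel Schwartz about the eigenvalues of Lannes' T-functor}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 197--202.

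\bibitem[HS92]{HS92} J.~C. Harris and R.~J. Shank, \emph{Lannes' $T$ functor on summands of $H^*(B(\mathbf Z/p)^s)$}, Trans. Amer. Math. Soc. \textbf{333} (1992), 579--606.

\bibitem[Kat66]{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.

\bibitem[Lan92]{Lan92} J.~Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES \textbf{75} (1992), 135--244.

\bibitem[LS89]{LS89} J.~Lannes and L.~Schwartz, \emph{Sur la structure des $A$-modules instables injectifs}, Topology \textbf{28} (1989), 153--169.

\bibitem[Sch94]{Sch94} L.~Schwartz, \emph{Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture}, Chicago Lectures in Mathematics, University of Chicago Press, 1994.

\bibitem[Ser77]{Serre} J.-P. Serre, \emph{Linear representations of finite groups}, Graduate Texts in Mathematics \textbf{42}, Springer, 1977.

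\end{thebibliography}

\end{document}
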